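\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\title{Thick sets and thin annuli in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is conjectured that the free Schr\"odinger equation is observable from every measurable thick set. In the plane we prove the equivalent resolvent estimate, at energy $\tau$, with a loss of $\exp((\log\log\tau)^{26})$. We do not remove this loss, so the conjecture itself is not settled. We also prove that the corresponding uniform uncertainty principle for thin annuli is false in $L^p$ for every $1\le p<2$, even for sets of density close to one.
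\end{abstract}

\maketitle

\section{Introduction}

A measurable set $E\subset\R^n$ is called $(\gamma,\ell)$-\emph{thick} if
\[
|E\cap(x+[0,\ell]^n)|\ge\gamma\ell^n\quad\text{for every }x\in\R^n,
\]
and \emph{thick} if this holds for some $\gamma,\ell>0$. We study the following conjecture, which is recorded for instance in \cite{Hankel}.

\begin{conj}[Thick set conjecture]\label{conj}
For every thick set $E\subset\R^n$ there are $T,C>0$ such that
\begin{equation}\label{obs}
\|u_0\|_2^2\le C\int_0^T\|e^{it\Delta}u_0\|_{L^2(E)}^2\,dt,\qquad u_0\in L^2(\R^n).
\end{equation}
\end{conj}

By Burq and Zworski \cite{BZ04} and Miller \cite{Mi}, this is equivalent to the resolvent estimate
\begin{equation}\label{res}
\|u\|_2\le M\big(\|u\|_{L^2(E)}+\|(\Delta+\tau)u\|_2\big),\qquad u\in H^2(\R^n),
\end{equation}
with $M$ independent of $\tau\in\R$. That in turn is equivalent to the case $p=2$ of the uncertainty principle
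\begin{equation}\label{up}
\|f\|_p\le C\|f\|_{L^p(E)}\quad\text{whenever}\quad
\operatorname{supp}\widehat f\subset\{\zeta:\,||\zeta|^2-\tau|\le\delta\},
\end{equation}
for some $C,\delta>0$ independent of $\tau$.

Thickness is necessary for \eqref{obs}, and it is sufficient when $n=1$; see Martin and Pravda-Starov \cite{MPS} and Huang, Wang and Wang \cite{HWW}. The results in higher dimensions assume more about $E$. T\"aufer \cite{Ta} treated periodic open sets. Le Balc'h and Martin \cite{LM} treated periodic measurable sets in the plane, after the work of Burq and Zworski \cite{BZ19} on the torus. Radial thick sets are treated in \cite{Hankel}, and other sufficient conditions are due to Green and Kleinhenz \cite{GK} and Le Balc'h and Yu \cite{LY}. The parallel question for annuli of unit width is tied to a conjecture of Burq and G\'erard \cite{BG} on rough dampings. There Green, Jaye and Mitkovski \cite{GJM} replace $E$ by a neighborhood of it, and Jaye and Sethi \cite{JS} assume some Sobolev regularity.

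For an arbitrary thick set, the best published bound in \eqref{res} that we know of is $M\le Ce^{C\sqrt{|\tau|}}$. It follows from Kovrijkine's form \cite{Ko} of the Logvinenko--Sereda theorem. Our main result is as follows.

\begin{thm}\label{main}
Let $E\subset\R^2$ be $(\gamma,\ell)$-thick. Then \eqref{res} holds for every $\tau\in\R$ with
\[
M=M(\tau):=C_{\gamma,\ell}\exp\big((\log\log(100+|\tau|))^{26}\big),
\]
where $C_{\gamma,\ell}\ge1$ depends only on $\gamma$ and $\ell$.
\end{thm}

\begin{cor}\label{cor}
Let $E$ be as above, $\tau\ge0$ and $M=M(\tau+1)$. If $\widehat{u_0}$ is supported in $\{|\zeta|^2\le\tau\}$, then \eqref{obs} holds with $T=2\pi M$ and $C=2M$.
\end{cor}

The Logvinenko--Sereda theorem holds in every $L^p$. Our second result shows that its uniform version for annuli breaks down as soon as $p<2$.

\begin{thm}\label{counter}
Let $1\le p<2$ and $0<\gamma<1$. There is a $(\gamma,1)$-thick set $E\subset\R^2$ for which no constants $C,\delta>0$ make \eqref{up} true for all $\tau>0$ and all Schwartz functions $f$.
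\end{thm}

Theorem \ref{main} comes from a statement in which $E$ does not appear: a function with spectrum near a circle is rarely much smaller than its local $L^2$ average. For eigenfunctions on the two-dimensional torus, statements of this kind follow from Nazarov's work \cite{Na} on spectra with Zygmund's property \cite{Zy}. Without periodicity, the interference between directions takes place at about $\log\tau$ angular scales, and we cannot afford to sum over these scales trivially.

We follow the phase space density of the function through all the scales at once. An exact identity, derived from one of Carlen \cite{Ca}, bounds the total oscillation of this density in the region where it is small. A velocity averaging argument, in the spirit of \cite{GLPS}, then shows that most points lie on a tube carrying a large wave packet. On such a tube Jensen's inequality prevents the function from being very small. The separation of large and small wave packets is reminiscent of the high-low method of Guth, Maldague and Wang \cite{GMW}.

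\begin{remark}
Theorem \ref{main} falls short of Conjecture \ref{conj}, and the exponent $26$ has not been optimized. The loss that we do not know how to avoid is the factor $\log\log R$ in \eqref{overlap}. It accounts for the many dyadic values that the intensity of a wave can take along one ray, because of Besicovitch compression. Theorem \ref{counter} exploits the same phenomenon.
\end{remark}

\noindent{\bf Organization of the paper.} Section \ref{s2} deduces Theorem \ref{main} and Corollary \ref{cor} from a small ball estimate. Section \ref{s3} introduces tiles and two maximal functions. Section \ref{s4} deals with tiles on which the function is large, and Section \ref{s5} with the points that avoid all such tiles. These are combined in Section \ref{s6}. Theorem \ref{counter} is proved in Section \ref{s7}, independently of the rest.

\medskip

\noindent{\bf Notations.}

\noindent$\bullet$ We put $\widehat f(\zeta)=\int e^{-ix\cdot\zeta}f(x)\,dx$, and $m(D)$ is the multiplier with symbol $m$. The spectrum of $f$ is the support of $\widehat f$. In Sections \ref{s2}--\ref{s6}, functions with a prescribed spectrum belong to $L^2(\R^2)$.

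\noindent$\bullet$ The letters $C,c$ and the symbol $\lesssim$ refer to absolute constants, unless a subscript is shown.

\noindent$\bullet$ We fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. We write $G_r(x)=(2\pi r^2)^{-1}e^{-|x|^2/2r^2}$ and $\log^\pm s=\max(\pm\log s,0)$.

\noindent$\bullet$ The parameter $R$ is larger than a suitable absolute constant, and
\[
K=\log R,\qquad L=\log\log R,\qquad r_0=4L,\qquad r_1=R^{1/2}K^{-2}.
\]
For $j=1,2$ we let $\cA_j=\{\zeta\in\R^2:||\zeta|^2-1|\le j/R\}$.

\section{Reduction to a small ball estimate}\label{s2}

Define the \emph{intensity} of $f$ by $\cI f=|f|^2*G_{r_1}$. Note that $f\mapsto(\cI f)^{1/2}$ is sublinear.

\begin{thm}[Small ball estimate]\label{small}
Let $\eta=\exp(-L^{26})$. If $f$ has spectrum in $\cA_1$, then
\[
\int_{\{|f|^2\le\eta\,\cI f\}}\cI f\lesssim L^{-4}\|f\|_2^2 .
\]
\end{thm}

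\begin{proof}[Proof of Theorem \ref{main}]
For $\tau\le-1$ the estimate is trivial. For $\tau$ in a bounded interval, split $u$ at the frequency $(|\tau|+1)^{1/2}$ and apply the Logvinenko--Sereda theorem \cite{Ko} to the low frequency part.

Now let $\tau=\lambda^2$ be large in terms of $\gamma$ and $\ell$, and take $R=\lambda^2(\log\lambda)^6$. Then $r_1\ge\lambda\ell$, and therefore $G_{r_1}*\one_{\lambda E}\ge c\gamma$ everywhere. If $f$ has spectrum in $\cA_1$, it follows that $\int_{\lambda E}\cI f\ge c\gamma\|f\|_2^2$. Theorem \ref{small} gives
\[
\int_{\lambda E}|f|^2\ge\eta\,(c\gamma-CL^{-4})\|f\|_2^2\ge\tfrac12c\gamma\eta\|f\|_2^2 .
\]
Write $u=u_1+u_2$, where $\widehat{u_1}$ is the restriction of $\widehat u$ to $\{||\zeta|^2-\tau|\le(\log\lambda)^{-6}\}$. Applying the last display to $u_1(\cdot/\lambda)$, we get
\[
\|u_1\|_2\lesssim(\gamma\eta)^{-1/2}\big(\|u\|_{L^2(E)}+\|u_2\|_2\big).
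\]
Also $\|u_2\|_2\le(\log\lambda)^6\|(\Delta+\tau)u\|_2$. Since $L=\log\log\tau+o(1)$, the quantity $\eta^{-1/2}(\log\lambda)^6$ is at most $\exp((\log\log\tau)^{26})$ for large $\tau$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the argument of \cite{BZ04}. Let $u(t)=e^{it\Delta}u_0$ and
\[
v(\sigma)=\int_0^Te^{it\sigma}\sin(\pi t/T)\,u(t)\,dt,\quad\text{so that}\quad
(\Delta+\sigma)v(\sigma)=\frac{i\pi}T\int_0^Te^{it\sigma}\cos(\pi t/T)\,u(t)\,dt.
\]
The function $v(\sigma)$ satisfies \eqref{res} at energy $\sigma$ with the constant $M$. For $|\sigma|\le\tau+1$ this is Theorem \ref{main}, and otherwise it follows from the location of the spectrum. Plancherel's theorem in $\sigma$ gives
\[
\sqrt{T/2}\,\|u_0\|_2\le M\|u\|_{L^2((0,T)\times E)}+\frac{\pi M}{T}\sqrt{T/2}\,\|u_0\|_2 .
\]
With $T=2\pi M$ the last term is absorbed, and \eqref{obs} follows with $C=4M/\pi$.
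\end{proof}

\section{Tiles and maximal functions}\label{s3}

A \emph{tile} is a triple $P=(x,\omega,r)$ with $x\in\R^2$, $\omega\in S^1$ and $2L\le r\le2r_1$. Its tube is
\[
T_P=\{x+s\omega+y\omega^\perp:|s|<r^2,\ |y|<r\},
\]
and $\Lambda T_P$ denotes the dilate of $T_P$ by $\Lambda$ about $x$. We also define
\[
U_{r,\omega}=e^{-r^2(1-\omega\cdot D)},\qquad
w_{r,\omega}(y)=r^{-3}\Big(1+\frac{|y\cdot\omega|}{r^2}+\frac{|y\cdot\omega^\perp|}{r}\Big)^{-10}.
\]
Near the unit circle the symbol of $U_{r,\omega}$ is a Gaussian of width $1/r$ about $\omega$, because
\begin{equation}\label{gauss}
2(1-\omega\cdot\zeta)=|\zeta-\omega|^2-(|\zeta|^2-1).
\end{equation}

Let $\cN h(p)$ be the supremum of the averages of $|h|$ over the rectangles of eccentricity at most $R$ that contain $p$. Str\"omberg's theorem \cite{St} gives
\begin{equation}\label{nik}
\|\cN h\|_2\lesssim K\|h\|_2 .
\end{equation}
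For $L\le\varrho\le R^{1/2}$, let $\theta$ run over a maximal $1/\varrho$-separated subset of $S^1$, and let $\chi_\theta$ be an adapted smooth partition of unity on $S^1$. Let $\Pi_{\varrho,\theta}$ be the multiplier with symbol $\chi_\theta(\zeta/|\zeta|)\chi(\varrho^2(|\zeta|^2-1))$. This symbol is a bump on a box of dimensions $C\varrho^{-2}\times C\varrho^{-1}$, so its kernel is $O(w_{\varrho,\theta})$. Put
\[
S_\varrho h=\Big(\sum_\theta\big(|\Pi_{\varrho,\theta}h|*w_{\varrho,\theta}\big)^2\Big)^{1/2},\qquad
\cM h=\sum_{\substack{L\le\varrho\le2r_1\\ \varrho\text{ dyadic}}}S_\varrho h,\qquad
\Pi=\chi(R(|D|^2-1)).
\]

\begin{lem}\label{maxbd}
We have $\|\cM h\|_2\lesssim K\|h\|_2$, and $\|\cM\Pi h\|_q\le K^4\|h\|_q$ for $q=4/3$ and $q=4$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{maxbd}]
The first bound follows from Plancherel's theorem. The second is C\'ordoba's argument \cite{Co}, which we recall. Pairing with a function in $L^2$ and using \eqref{nik} gives
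\begin{equation}\label{vv}
\big\|(h_\theta*w_{\varrho,\theta})_\theta\big\|_{L^q(\ell^2)}\lesssim K^{1/2}\big\|(h_\theta)_\theta\big\|_{L^q(\ell^2)}
\end{equation}
for $q=4$, and hence for $q=4/3$ by duality. The square function estimate of Fefferman and C\'ordoba \cite{Fe73,Co} states that
\[
\Big\|\sum_\theta\Pi_{\varrho,\theta}h_\theta\Big\|_4\lesssim\big\|(\Pi_{\varrho,\theta}h_\theta)_\theta\big\|_{L^4(\ell^2)}.
\]
Together with \eqref{vv} and duality, it shows that $\|(\Pi_{\varrho,\theta}h)_\theta\|_{L^q(\ell^2)}\lesssim K^{1/2}\|h\|_q$ for $q=4/3$. The same bound for $q=4$ follows from \eqref{vv} and the Littlewood--Paley inequality for smooth projections to congruent squares. Thus $S_\varrho$ has norm $O(K)$ on both spaces. Taking $\varrho=R^{1/2}$ shows that $\Pi$ has norm $O(K)$ on $L^4$, and so on $L^{4/3}$. Finally, $\cM$ has $O(K)$ terms.
\end{proof}

\begin{lem}\label{ptwise}
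Let $h$ have spectrum in $\cA_2$. Then $(\cI h)^{1/2}\lesssim\cM h$. Moreover, if $P=(x,\omega,r)$ is a tile, $p\in6L\,T_P$, $z\in\C$ and $b\in C^\infty(\R)$, then
\begin{equation}\label{pt}
\big|\big[b(r^2(|D|^2-1))\,U_{r,\omega}h\big](x+zr\omega^\perp)\big|\le C_bL^{10}e^{C|z|^2}\cM h(p).
\end{equation}
The constant $C_b$ is uniform over bounded subsets of $C^\infty(\R)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{ptwise}]
Take a Schwartz function $\phi$ with compact spectrum and $|\phi|^2\ge G_1$, and a dyadic $\varrho\in(r_1/2,r_1]$. The functions $\phi((p-\cdot)/r_1)\Pi_{\varrho,\theta}h$ have boundedly overlapping spectra, and
\[
|\Pi_{\varrho,\theta}h(y)|\lesssim(1+|y-p|/\varrho)^{10}\big(|\Pi_{\varrho,\theta}h|*w_{\varrho,\theta}\big)(p).
\]
Plancherel's theorem now gives $\cI h(p)\lesssim S_\varrho h(p)^2$.

For \eqref{pt}, take a dyadic $\varrho\in(r/2,r]$ and write $h=\sum_\theta\Pi_{\varrho,\theta}h$. We have to evaluate at $x$ the multiplier with symbol
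\[
b(r^2(|\zeta|^2-1))\,e^{-r^2(1-\omega\cdot\zeta)}\,e^{izr\omega^\perp\cdot\zeta}.
\]
Let $n=r|\theta-\omega|$. By \eqref{gauss}, on a fixed dilate of the box of $\theta$ this symbol is $O_b(e^{-n^2/4+C(1+n)|z|})$. When the box is rescaled to unit size, each derivative costs $O_b(1+n+|z|)$. So the term $\theta$ contributes at most
\[
C_b\,e^{C|z|^2}e^{-n^2/8}\big(|\Pi_{\varrho,\theta}h|*w_{\varrho,\theta}\big)(x).
\]
Replacing $x$ by $p$ costs a factor $O(L^{10}(1+n)^{10})$. It remains to sum over $\theta$.
\end{proof}

\section{Bright tiles}\label{s4}

A tile $P=(x,\omega,r)$ is called \emph{bright} for $g$ if $|U_{r,\omega}g(x)|\ge L^{-3}$. We first show that the bright tubes can be covered economically. The selection and the $TT^*$ argument are standard in time-frequency analysis; compare \cite{LT}.

\begin{lem}\label{cover}
Let $g$ have spectrum in $\cA_2$. Every finite family $\mathcal P$ of tiles that are bright for $g$ has a subfamily $\mathcal P'$ with
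\[
\bigcup_{P\in\mathcal P}6L\,T_P\subset\bigcup_{P\in\mathcal P'}L^3T_P,\qquad
\sum_{P\in\mathcal P'}|T_P|\lesssim L^6\|g\|_2^2 .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{cover}]
Go through $\mathcal P$ in order of decreasing $r$. Select $P'=(x',\omega',r')$ unless some tile $P=(x,\omega,r)$ that was selected earlier satisfies
\[
T_P\cap T_{P'}\ne\varnothing\quad\text{and}\quad|\omega-\omega'|\le2L/r'.
\]
In that case $6L\,T_{P'}\subset CL^2T_P$, which proves the inclusion. By construction, two selected tiles whose tubes meet satisfy
\begin{equation}\label{sep}
|\omega'-\omega''|>2L/\min(r',r'').
\end{equation}

We have $U_{r,\omega}g(x)=\langle g,\varphi_P\rangle$, where
\[
\widehat{\varphi_P}(\zeta)=e^{-ix\cdot\zeta}e^{-r^2(1-\omega\cdot\zeta)}\chi(r^2(|\zeta|^2-1)).
\]
For $r'\le r$ and $n=r'|\omega-\omega'|$ we claim that
\begin{equation}\label{gram}
|\langle\varphi_P,\varphi_{P'}\rangle|\lesssim e^{-n^2/10}\,w_{r,\omega}(x'-x).
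\end{equation}
Use the coordinates $\alpha=r^2(1-\omega\cdot\zeta)$ and $\beta=r\omega^\perp\cdot\zeta$, in which
\[
r^2(|\zeta|^2-1)=\beta^2-2\alpha+\alpha^2/r^2,\qquad d\zeta=r^{-3}\,d\alpha\,d\beta.
\]
On the support of $\widehat{\varphi_P}$ we have $\alpha\ge\beta^2/2-1$. The function $\alpha'=r'^2(1-\omega'\cdot\zeta)$ is affine in $(\alpha,\beta)$ with gradient $O(1+n)$, and \eqref{gauss} gives $\alpha/2+\alpha'\ge n^2/8-2$ on that support. Apart from the oscillating factor, the product of the two Fourier transforms therefore has Schwartz seminorms $O(e^{-n^2/10})$. This proves \eqref{gram}.

Fix $P\in\mathcal P'$. For $y\in T_{P'}$ we have $w_{r,\omega}(x'-x)\lesssim(1+n)^{10}w_{r,\omega}(y-x)$. Hence
\begin{equation}\label{row}
\sum_{\substack{P'\in\mathcal P'\\ r'\le r}}|T_{P'}||\langle\varphi_P,\varphi_{P'}\rangle|
\lesssim\int w_{r,\omega}(y-x)\sum_{\substack{P'\in\mathcal P'\\ r'\le r}}e^{-n^2/20}\one_{T_{P'}}(y)\,dy .
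\end{equation}
By \eqref{sep}, the tubes with $n\le L$ are pairwise disjoint. Those with $n>L$ and $2^j\le r'<2^{j+1}$ that contain a given $y$ have $2^{-j}$-separated directions. They contribute $O(e^{-L^2/40})$ to the inner sum, and there are $O(e^L)$ values of $j$. So \eqref{row} is $O(1)$.

For suitable constants $c_P$ of modulus one we conclude that
\[
L^{-3}\sum_{\mathcal P'}|T_P|\le\|g\|_2\Big\|\sum_{\mathcal P'}c_P|T_P|\varphi_P\Big\|_2
\lesssim\|g\|_2\Big(\sum_{\mathcal P'}|T_P|\Big)^{1/2}.\qedhere
\]
\end{proof}

Next we show that a function cannot be extremely small on much of a bright tube. Here we use that the circle lies on one side of each of its tangent lines.

\begin{lem}\label{jensen}
Let $f$ have spectrum in $\cA_2$, and put $v=(|f|/K^2)^{1/2}\one_{\{|f|>K^2\}}$. Let $P=(x,\omega,r)$ be a tile with $|U_{r,\omega}f(x)|\ge L^{-3}/2$. Suppose that some $p\in6L\,T_P$ satisfies $\cM f(p)\le2K^2$ and $\cN v(p)\le1$. Then
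\[
\int_{L^3T_P}\log^-|f|\lesssim L^{15}|T_P| .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{jensen}]
We may assume that $x=0$ and $\omega=(1,0)$. Put $\Lambda=L^3$ and $H(z)=U_{r,\omega}f(0,rz)$. The function $H$ is entire, $|H(0)|\ge L^{-3}/2$, and \eqref{pt} gives $|H(z)|\le e^{C\Lambda^2}$ for $|z|\le4\Lambda$. By Jensen's formula, $H$ has $O(\Lambda^2)$ zeros in $|z|<2\Lambda$. Dividing by their Blaschke product and applying Harnack's inequality, we obtain
\begin{equation}\label{logH}
\int_{-\Lambda}^{\Lambda}\log^-|H(y)|\,dy\lesssim\Lambda^3 .
\end{equation}

On $\cA_2$ we have $\zeta_1\le1+1/R$. So for real $y$ the function
\[
s\mapsto e^{-i(1+1/R)r^2s}f(r^2s,ry)
\]
is bounded and holomorphic in the lower half-plane. Its value at $-i$ is $e^{-r^2/R}H(y)$. Jensen's inequality for the half-plane yields
\begin{equation}\label{half}
\int_\R\frac{\log^-|f(r^2s,ry)|}{1+s^2}\,ds\le\int_\R\frac{\log^+|f(r^2s,ry)|}{1+s^2}\,ds+\pi\big(1+\log^-|H(y)|\big).
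\end{equation}

For $j\ge0$, the average of $v$ over $2^j\Lambda T_P$ is at most $1$. Its average over the part where $|s|<2^j\Lambda$ and $|y|<\Lambda$ is therefore at most $2^j$. Since $\log^+|f|\le2L+2\log(1+v)$, concavity shows that the average of $\log^+|f|$ over this part is $O(L+j)$. Consequently the first term on the right of \eqref{half} has integral $O(\Lambda^2L)$ over $|y|<\Lambda$. With \eqref{logH} this gives
\[
\iint_{|s|,|y|<\Lambda}\log^-|f(r^2s,ry)|\,ds\,dy\lesssim\Lambda^2\cdot\Lambda^3=L^{15}.\qedhere
\]
\end{proof}

\section{Points that avoid the bright tiles}\label{s5}

This section is devoted to the following proposition.

\begin{prop}\label{avoid}
Let $g$ have spectrum in $\cA_2$. Let $\Omega$ be a measurable set on which
\[
\cI g\ge1\quad\text{and}\quad r_1^2\,\cM((\Delta+1)g)\le K^{-1},
\]
and which is disjoint from $6L\,T_P$ for every tile $P$ that is bright for $g$. Then $|\Omega|\lesssim L^{-5}\|g\|_2^2$.
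\end{prop}

\subsection{The phase space density}

For $r>0$ and $x,\xi\in\R^2$ define
\[
V_rg(x,\xi)=e^{-r^2|D-\xi|^2/2}g(x),\qquad F_r=|V_rg|^2,\qquad dm_r=\pi^{-1}r^2\,dx\,d\xi .
\]
The function $F_r$ and all its derivatives are bounded and integrable, which justifies the integrations by parts below. By Plancherel's theorem,
\begin{equation}\label{marg}
\pi^{-1}r^2\int F_r(x,\xi)\,d\xi=|g|^2*G_{r/\sqrt2}(x),\qquad\int F_r\,dm_r=\|g\|_2^2 .
\end{equation}
We use the scaled derivatives
\[
X=r\nabla_x,\qquad Y=r^{-1}\nabla_\xi,\qquad Z=r^2\xi\cdot\nabla_x,
\]
and write $X^2=X\cdot X$ and $Y^2=Y\cdot Y$. Then
\begin{align}
-r\partial_rF_r&=2F_r+\tfrac12Y^2F_r-\tfrac12X^2F_r,\label{heat}\\
\big|ZF_r+\tfrac12(X\cdot Y)F_r\big|&\le r^2\,|V_rg|\,|V_r(\Delta+1)g|,\label{transport}\\
F_r\,(X^2+Y^2)F_r&=|XF_r|^2+|YF_r|^2-4F_r^2.\label{carlen}
\end{align}
To see this, put $k=\zeta-\zeta'$ and $m=(\zeta+\zeta')/2$, so that
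\[
F_r(x,\xi)=(2\pi)^{-4}\iint\widehat g(\zeta)\overline{\widehat g(\zeta')}\,
e^{ik\cdot x-r^2|m-\xi|^2-r^2|k|^2/4}\,d\zeta\,d\zeta'.
\]
The exponential satisfies \eqref{heat}. The operator $Z+\frac12X\cdot Y$ multiplies it by $ir^2m\cdot k=\frac i2r^2(|\zeta|^2-|\zeta'|^2)$, which gives \eqref{transport}. Finally, $V_rg$ is $e^{-r^2|\xi|^2/2}$ times an entire function of $x-ir^2\xi$. Hence $(X^2+Y^2)\log F_r=-4$ wherever $F_r>0$, and this is \eqref{carlen}.

The relation \eqref{carlen} underlies Carlen's integral identities \cite{Ca}. In combination with \eqref{heat}, it gives a bound that does not depend on the number of scales.

\begin{lem}\label{dissip}
For every $a>0$,
\[
\int_0^\infty\int_{\{F_r\le a\}}|XF_r|^2\,dm_r\,\frac{dr}r\le4a\|g\|_2^2 .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{dissip}]
Let
\[
\Phi(s)=\frac{s^2}{a+s},\qquad\psi(s)=s\Phi'(s)-\Phi(s)=\frac{as^2}{(a+s)^2},\qquad I(r)=\int\Phi(F_r)\,dm_r.
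\]
By \eqref{heat},
\[
-rI'(r)=\int\Big(2\psi(F_r)+\tfrac12\Phi''(F_r)\big(|XF_r|^2-|YF_r|^2\big)\Big)dm_r .
\]
Multiply \eqref{carlen} by $\psi(F_r)/F_r^2=a/(a+F_r)^2$ and integrate by parts. Since $\psi'(s)=s\Phi''(s)$, the result is
\[
4\int\psi(F_r)\,dm_r=\int\Phi''(F_r)\big(|XF_r|^2+|YF_r|^2\big)dm_r .
\]
The terms with $YF_r$ cancel, and we are left with
\[
-rI'(r)=\int\Phi''(F_r)|XF_r|^2\,dm_r .
\]
Now $0\le I(r)\le\|g\|_2^2$, while $\Phi''(s)=2a^2/(a+s)^3$ is positive and is at least $1/(4a)$ on $[0,a]$. Integration in $r$ finishes the proof.
\end{proof}

\subsection{A proof of Proposition \ref{avoid}}

The set $\Omega$ has finite measure because $\cI g$ is integrable. For $r_0\le r\le r_1$, let $\Gamma_r$ be the set of all $(x,\xi)$ such that
\[
r\,||\xi|-1|\le2L\quad\text{and}\quad\operatorname{dist}(x+r^2s\xi,\Omega)\le2Lr\ \text{ for some }s\in[0,1].
\]

\emph{Step 1: The density is small on $\Gamma_r$.} We claim that
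\begin{equation}\label{tent}
F_r\le4L^{-6}\quad\text{on }\Gamma_r .
\end{equation}
Let $(x,\xi)\in\Gamma_r$ and write $\xi=\rho\omega$ with $\omega\in S^1$. Then $1/2\le\rho\le3/2$. With $\tilde r=r\sqrt\rho$, the triple $P=(x,\omega,\tilde r)$ is a tile, and $6L\,T_P$ contains a point $p\in\Omega$. In particular $P$ is not bright. From
\[
|\zeta-\xi|^2=(1-\rho)^2+2\rho(1-\omega\cdot\zeta)+(|\zeta|^2-1)
\]
we obtain, with $b(\sigma)=(e^{-\sigma/(2\rho)}-1)/\sigma$,
\[
|V_rg(x,\xi)|\le|U_{\tilde r,\omega}g(x)|
+\tilde r^2\big|\big[b(\tilde r^2(|D|^2-1))U_{\tilde r,\omega}(\Delta+1)g\big](x)\big| .
\]
By \eqref{pt}, this is at most $L^{-3}+CL^{10}/K\le2L^{-3}$, as claimed.

\smallskip

\emph{Step 2: Removing the tails.} Let $h_r=|g|^2*G_r$. Then $r\partial_rh_r=X^2h_r$ and $h_{r_1}=\cI g$. Define
\[
\widetilde G_r(y)=G_{r/\sqrt2}(y)\,\chi\Big(\frac{|y|}{Lr}\Big),\qquad
a_r(\xi)=\chi\Big(\frac{r(|\xi|-1)}L\Big),\qquad
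\tilde h_r=\widetilde G_r*\Big(\frac{r^2}\pi\int a_rF_r\,d\xi\Big).
\]
Since the spectrum of $g$ lies in $\cA_2$, Plancherel's theorem gives $\int(1-a_r)F_r\,dm_r\lesssim e^{-L^2/2}\|g\|_2^2$. By \eqref{marg} and the decay of the Gaussian,
\[
\|h_r-\tilde h_r\|_1+\|X^2(h_r-\tilde h_r)\|_1\lesssim e^{-L^2/2}\|g\|_2^2 .
\]
By \eqref{tent}, we have $\tilde h_{r_0}\lesssim r_0^2L^{-6}\lesssim L^{-4}$ on $\Omega$. Put $e_r=X(\widetilde G_r*\one_\Omega)$. Integrating $r\partial_rh_r=X^2h_r$ over $\Omega$ and over $r_0\le r\le r_1$, we find
\begin{equation}\label{master}
|\Omega|\lesssim L^{-4}|\Omega|+K^{-1}\|g\|_2^2
+\int_{r_0}^{r_1}\Big|\int a_r\,e_r\cdot XF_r\,dm_r\Big|\frac{dr}r .
\end{equation}

\smallskip

\emph{Step 3: Averaging along rays.} Let
\[
\alpha_r(x,\xi)=\int_0^1e_r(x+r^2s\xi)\,ds,\qquad
\beta_r(x,\xi)=\int_0^1(1-s)\,e_r(x+r^2s\xi)\,ds .
\]
Then $e_r=\alpha_r-Z\beta_r$ and $|X\cdot\beta_r|\lesssim1$. We move $Z$ onto $F_r$ and apply \eqref{transport}, whose right side has integral $O(r^2R^{-1}\|g\|_2^2)$. This gives
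\begin{equation}\label{parts}
\int a_r\,e_r\cdot XF_r\,dm_r=\int\Theta_r\cdot XF_r\,dm_r+O(r^2R^{-1}\|g\|_2^2),
\end{equation}
where $\Theta_r=a_r\alpha_r-\frac12(X\cdot Y)(a_r\beta_r)$ is supported in $\Gamma_r$.

Take the Fourier transform in $x$. The transforms of $\alpha_r$ and $\beta_r$ equal $\widehat{e_r}(k)$ times functions of $\sigma=r^2\xi\cdot k$. These functions and their first derivatives are $O((1+|\sigma|)^{-1})$. Also $|\nabla a_r|\lesssim r$ and $|\widehat{e_r}(k)|\lesssim r|k|(1+r|k|)^{-10}|\widehat{\one_\Omega}(k)|$. Hence
\[
|\widehat{\Theta_r}(k,\xi)|\lesssim\frac{r|k|}{(1+r|k|)^8}\cdot
\frac{\one_{\operatorname{supp}a_r}(\xi)}{1+r^2|\xi\cdot k|}\,|\widehat{\one_\Omega}(k)| .
\]
In polar coordinates one sees that
\[
\int_{\operatorname{supp}a_r}\frac{r^2\,d\xi}{(1+r^2|\xi\cdot k|)^2}
\lesssim r^2\cdot\frac Lr\cdot\frac1{r^2|k|}=\frac L{r|k|}.
\]
Since $\int_0^\infty r|k|(1+r|k|)^{-16}\,dr/r\lesssim1$, it follows that
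\[
\int_{r_0}^{r_1}\int|\Theta_r|^2\,dm_r\,\frac{dr}r\lesssim L|\Omega| .
\]

We insert \eqref{parts} into \eqref{master}. The Cauchy--Schwarz inequality, \eqref{tent} and Lemma \ref{dissip} with $a=4L^{-6}$ then give
\[
|\Omega|\lesssim L^{-4}|\Omega|+K^{-1}\|g\|_2^2+(L|\Omega|)^{1/2}L^{-3}\|g\|_2 .
\]
As $|\Omega|$ is finite and $L$ is large, the proposition follows. \qed

\section{A proof of Theorem \ref{small}}\label{s6}

For $\mu\in2^{\mathbb Z}$ let
\[
\Omega_\mu=\{4\mu^2\le\cI f<16\mu^2,\ |f|^2\le\eta\,\cI f\}.
\]
It suffices to show that $\sum_\mu\mu^2|\Omega_\mu|\lesssim L^{-4}\|f\|_2^2$. Applying Proposition \ref{avoid} to $f/\mu$ would charge the full mass of $f$ to every $\mu$. We therefore isolate the part of $f$ that matters at the level $\mu$.

Let $A=K^{15}$. Since $f=\Pi f$, we can write $f=f_\mu^-+f_\mu^0+f_\mu^+$, where
\[
f_\mu^-=\Pi(f\one_{\{|f|\le\mu/A\}}),\qquad
f_\mu^0=\Pi(f\one_{\{\mu/A<|f|\le A\mu\}}),\qquad
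f_\mu^+=\Pi(f\one_{\{|f|>A\mu\}}).
\]
These functions have spectrum in $\cA_2$, and
\begin{equation}\label{overlap}
\sum_\mu\|f_\mu^0\|_2^2\lesssim L\|f\|_2^2 .
\end{equation}
Put $v_\mu=(|f|/(K^2\mu))^{1/2}\one_{\{|f|>K^2\mu\}}$. Let $B_\mu$ be the union of the five sets
\[
\{\cM f_\mu^-\!>\mu/K\},\quad\{\cM f_\mu^+\!>\mu/K\},\quad\{\cM f_\mu^0>K^2\mu\},
\]
\[
\{r_1^2\cM((\Delta+1)f_\mu^0)>\mu/K\},\quad\{\cN v_\mu>1\}.
\]
We claim that
\begin{equation}\label{bad}
\sum_\mu\mu^2|B_\mu|\lesssim K^{-1}\|f\|_2^2 .
\end{equation}
By Chebyshev's inequality and Lemma \ref{maxbd}, the first two sets contribute at most
\[
K^{20}\sum_\mu\mu^{-2}\int_{|f|\le\mu/A}|f|^4+K^{20/3}\sum_\mu\mu^{2/3}\int_{|f|>A\mu}|f|^{4/3}
\lesssim\big(K^{20}A^{-2}+K^{20/3}A^{-2/3}\big)\|f\|_2^2 .
\]
The next two contribute $O(LK^{-2}\|f\|_2^2)$. This follows from the $L^2$ bound for $\cM$, from \eqref{overlap}, and from $r_1^2\|(\Delta+1)f_\mu^0\|_2\le2K^{-4}\|f_\mu^0\|_2$. For the last set we use \eqref{nik} and $\sum_\mu\mu^2\|v_\mu\|_2^2\lesssim K^{-4}\|f\|_2^2$. This proves \eqref{bad}.

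In view of \eqref{overlap} and \eqref{bad}, it remains to prove that
\begin{equation}\label{level}
\mu^2|\Omega_\mu\setminus B_\mu|\lesssim L^{-5}\|f_\mu^0\|_2^2 .
\end{equation}
By homogeneity we take $\mu=1$. Write $g=f_1^0$ and $W=\Omega_1\setminus B_1$. On $W$, Lemma \ref{ptwise} gives
\[
(\cI g)^{1/2}\ge2-C/K\ge1 .
\]
Let $W'$ be the set of points of $W$ that lie in $6L\,T_P$ for some tile $P$ that is bright for $g$. Proposition \ref{avoid} shows that $|W\setminus W'|\lesssim L^{-5}\|g\|_2^2$.

Let $W''$ be a compact subset of $W'$. Cover it by finitely many of the open sets $6L\,T_P$, with $P$ bright and each set meeting $W''$. Let $\mathcal P'$ be the subfamily given by Lemma \ref{cover}. For $P=(x,\omega,r)\in\mathcal P'$, choose $p\in W\cap6L\,T_P$. By \eqref{pt} applied to $f_1^\pm$,
\[
|U_{r,\omega}f(x)|\ge L^{-3}-CL^{10}/K\ge L^{-3}/2 .
\]
Also $\cM f(p)\le2K^2$ and $\cN v_1(p)\le1$. So Lemma \ref{jensen} applies to $f$ and $P$. On $W$ we have $|f|\le4\eta^{1/2}$, and hence $\log^-|f|\ge L^{26}/3$. Therefore
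\[
|W''|\lesssim L^{-26}\sum_{P\in\mathcal P'}\int_{L^3T_P}\log^-|f|
\lesssim L^{-11}\sum_{P\in\mathcal P'}|T_P|\lesssim L^{-5}\|g\|_2^2 .
\]
The same bound holds for $W'$ by inner regularity. This proves \eqref{level}, and with it Theorem \ref{small}. \qed

\section{A proof of Theorem \ref{counter}}\label{s7}

We superpose many narrowly focused beams with random signs, as in Fefferman's example for the disc multiplier \cite{Fe71}. Near their waists the beams are far apart and fit into thin holes of $E$. Elsewhere they pile up, which makes their contribution to the $L^p$ norm negligible when $p<2$.

\subsection{A family of lines}

Fix a small $w>0$, and let $n$ be a large integer. For $1\le i\le n$ and $k\in\{0,1\}^n$ define the affine functions
\[
\ell_i(t)=\Big(1-\frac in\Big)(w^2-t)+\frac in\,w\,(w^2+t),\qquad
y_k(t)=2w^{-4}\sum_{i=1}^nk_i2^{n-i}\ell_i(t)=:a_k+v_kt .
\]
This is a projective image of a classical Besicovitch family; see Keich \cite{Ke}. The projective change of the variable $t$ is the one behind the pseudo-conformal transformation, as used by Carbery \cite{Car}. It turns the interval on which the lines are compressed into the complement of $[-w^2,w^2]$.

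\begin{lem}\label{lines}
Let $J=\{t:|t|\le(1-2w)w^2\}$. For $t\in J$, the $2^n$ points $y_k(t)$ are $4$-separated. For each fixed $t$ with $|t|>w^2$, they meet only $o(2^n)$ of the intervals $[m,m+1)$, $m\in\mathbb Z$, as $n\to\infty$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lines}]
For $t\in J$ we have $w^2-t\ge w(w^2+t)\ge2w^4$. So $\ell_i(t)$ is nonincreasing in $i$ and is at least $2w^4$. If $k$ and $k'$ first differ in the $i$th digit, then $|y_k(t)-y_{k'}(t)|\ge2w^{-4}\ell_i(t)\ge4$.

For $|t|>w^2$ the numbers $w^2-t$ and $w^2+t$ have opposite signs. Hence $\ell_i(t)=c_t(i/n-s_t)$, where $c_t$ and $s_t\in(0,1)$ do not depend on $n$. Let $i_0=\lfloor ns_t\rfloor$. When the first $i_0$ digits of $k$ are fixed, $y_k(t)$ ranges in an interval of length $O_{t,w}(2^{n-i_0}/n)$. The number of unit intervals that are met is thus $O_{t,w}(2^{i_0}+2^n/n)$.
\end{proof}

\subsection{The beams}

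Let $\phi\ge0$ be smooth and supported in $[-1,1]$, with integral one. Define the Schwartz functions
\[
B_k(t,y)=\iint\exp i\Big(\frac t2\big(w\sigma-(v_k+\nu/w)^2\big)+(y-a_k)(v_k+\nu/w)\Big)\phi(\sigma)\phi(\nu)\,d\sigma\,d\nu .
\]
Then $|B_k(t,y)|=|B_0(t,y-y_k(t))|$. For $|t|\le w^2$, integration by parts and a direct bound on the phase give
\begin{equation}\label{beam}
|B_0(t,y)|\lesssim(1+|y|/w)^{-3},\qquad|B_0(t,y)|\ge\tfrac12\ \text{ if }|y|\le w/4 .
\end{equation}
Let
\[
H=\{(t,y):t\in J,\ |y-y_k(t)|<w^{1/2}\text{ for some }k\},\qquad
\Sigma=\Big(\sum_k|B_k|^2\Big)^{1/2}.
\]
We have $\Sigma^p\le\sum_k|B_k|^p$, and $[-w^2,w^2]\setminus J$ has measure $4w^3$. So \eqref{beam} implies
\[
\iint_{\{|t|\le w^2\}\setminus H}\Sigma^p\lesssim2^nw^4 .
\]

For $|t|>w^2$, let $N_m(t)$ be the number of $k$ with $y_k(t)\in[m,m+1)$. Since $B_0$ is a Schwartz function,
\[
\int\Sigma(t,y)^p\,dy\le\frac{C_w}{1+t^2}\sum_mN_m(t)^{p/2}.
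\]
The last sum is at most $2^n$. By H\"older's inequality and Lemma \ref{lines}, it is $o(2^n)$ for each such $t$; this is where $p<2$ is used. By dominated convergence, we can fix $n$ so large that the integral of $\Sigma^p$ over $\R^2\setminus H$ is $O(2^nw^4)$.

Averaging over signs, we find a sum $B=\sum_k\pm B_k$ with
\[
\iint_{\R^2\setminus H}|B|^p\lesssim2^nw^4 .
\]
On the other hand, \eqref{beam} and the separation in Lemma \ref{lines} show that $|B|\ge1/4$ whenever $t\in J$ and $|y-y_k(t)|\le w/4$ for some $k$. Thus $\|B\|_p^p\ge c2^nw^3$, and
\begin{equation}\label{ratio}
\|B\|_{L^p(\R^2\setminus H)}^p\lesssim w\|B\|_p^p .
\end{equation}

\subsection{Passing to the annulus}

With the same signs and with $\lambda$ large, let
\[
f_w(x)=\sum_k\pm\iint\exp i\Big(x_1\sqrt{\lambda^2+w\sigma-(v_k+\nu/w)^2}+(x_2-a_k)(v_k+\nu/w)\Big)\phi(\sigma)\phi(\nu)\,d\sigma\,d\nu .
\]
This is a Schwartz function with spectrum in $\{||\zeta|^2-\lambda^2|\le w\}$. As $\lambda\to\infty$, the function $e^{-i\lambda^2t}f_w(\lambda t,y)$ tends to $B(t,y)$ in the Schwartz space, since the Fourier transforms converge in $C_c^\infty$. Let $H_w=\{(\lambda t,y):(t,y)\in H\}$. By \eqref{ratio}, we can fix $\lambda\ge\max_k|v_k|$ so large that $f_w\ne0$ and
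\[
\|f_w\|_{L^p(\R^2\setminus H_w)}^p\lesssim w\|f_w\|_p^p .
\]

The set $H_w$ is bounded. It consists of strips of slope at most $1$ and vertical width $2w^{1/2}$, whose center lines are vertically $4$-separated. Hence it meets every unit square with sides parallel to the axes in measure at most $2w^{1/2}$.

Finally, take a sequence of small numbers $w_j\to0$ with $2w_j^{1/2}\le1-\gamma$. Translate the sets $H_{w_j}$ so that their mutual distances exceed $2$, and let $E$ be the complement of their union. Then $E$ is $(\gamma,1)$-thick. For any $C,\delta>0$, the corresponding translate of $f_{w_j}$ violates \eqref{up} once $j$ is large. \qed

\end{document}
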